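\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rigid hypersurfaces with algebraic syzygies]{Rigid hypersurfaces with algebraic syzygies: a short proof of the Gregorovi\v{c}--Kossovskiy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gregorovi\v{c} and Kossovskiy disproved the Huang--Ji--Yau Conjecture by finding rigid hypersurfaces in $\C^2$ which have algebraic syzygies and are not algebraizable. We give a short proof of their theorem. It needs no formula for the Cartan connection or its curvature, no computer algebra, and no transformation rule for second order ODEs.
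\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A germ of a real-analytic hypersurface in complex space is \emph{algebraizable} if some local biholomorphism maps it into the zero set of a nonzero real polynomial. Most germs are not algebraizable, as shown by Forstneri\v{c} \cite{Fo04}, but deciding this for a given germ requires a concrete obstruction. Huang, Ji and Yau \cite{HJY01} found one in the invariants of Cartan, Chern and Moser \cite{Ca32,CM74,Ch75}. They showed that an algebraizable Levi-nondegenerate hypersurface has \emph{algebraic syzygies}, in the following sense:

\smallskip

\emph{Whenever an invariant $P$ of the Segre family depends functionally on functionally independent invariants $P_1,\dots,P_n$, some nonzero polynomial vanishes identically on $(P,P_1,\dots,P_n)$.}

\smallskip

The Huang--Ji--Yau Conjecture asserted the converse. Gregorovi\v{c} and Kossovskiy \cite{GK24} introduced a second obstruction, the \emph{jet transcendence degree}, and refuted the Conjecture by the following result.

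\begin{mainthm}[\cite{GK24}]
Let $M\subset\C^2$ be the rigid real-analytic hypersurface
\[\Re w=H(z,\bar z),\]
where $H_{z\bar z}$ is an algebraic function without zeros.
\begin{enumerate}
\item[(a)] The Cartan--Chern--Moser syzygies of $M$ are all algebraic, so $M$ satisfies the necessary condition of Huang, Ji and Yau.
\item[(b)] Assume also that $H_{zz}$ is algebraic in $\bar z$, that $H_z$ is not, and that $H_{zz\bar z}\not\equiv0$. Then $M$ has positive jet transcendence degree and is not algebraizable.
\end{enumerate}
\end{mainthm}

Their example is the germ at the origin of
\begin{equation}\label{example}
\Re w=z\bar z+z\arctan\bar z+\bar z\arctan z.
\end{equation}

In \cite{GK24}, part (a) is read off from explicit formulas for the normal Cartan connection, its curvature and the derived invariants, and the normality of the connection is checked in Maple. Part (b) rests on the transformation rule for the associated ODE, which is obtained by prolonging a biholomorphism to $2$-jets. We know of no other proof. The purpose of this paper is to remove both computations.

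For (a), we choose a coframe in which the forms with algebraic coefficients are closed under $d$ and $\wedge$. A connection can be normalized using only these two operations and constant linear maps. The result therefore has algebraic coefficients, and we never need to know what they are. For (b), we do not transform the ODE at all. An algebraic model of $M$ supplies two parameters for the Segre curves which satisfy one polynomial relation, and $w'$, $w''$ are rational in these parameters.

Several ideas come from earlier work. That the invariants of a rigid hypersurface involve only $H_{z\bar z}$ is the insight of \cite{GK24}, and the use of the hypotheses of (b) in Section 5 is their argument in the language of fields. Correcting a connection one weight at a time is the standard normalization procedure of Tanaka \cite{Ta79}; see \v{C}ap--Schichl \cite{CS00} and \v{C}ap--Slov\'ak \cite[Section 3.1]{CS09}. We carry it out in full and observe that it preserves algebraicity. Differentiating a polynomial identity along Segre varieties goes back to Webster \cite{We77}. For a class of tubes, a necessary condition of the same kind as Proposition~\ref{dependent} was found by Gaussier and Merker \cite{GM04}.

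\section{Preliminaries}

This section recalls the objects which appear in the Main Theorem. We work near a given point of $M$, which we translate to the origin.

\subsection{The Segre family and its differential equation}

Replacing $\bar z,\bar w$ by independent variables $\zeta,\tau$ gives the complexification
\[M_\C=\{w+\tau=2H(z,\zeta)\}\subset\C^4,\]
on which we use the coordinates $(z,w,\zeta)$. Put
\[p=2H_z,\qquad q=2H_{zz},\qquad h=2H_{z\zeta},\qquad D=\partial_z+p\,\partial_w.\]
Then
\begin{equation}\label{D}
D\zeta=D\tau=0,\qquad Dw=p,\qquad Dp=q.
\end{equation}
Thus $D$ is differentiation along the Segre curves $(\zeta,\tau)=\mathrm{const}$, and on these curves $w'=p$ and $w''=q$. Since $p_\zeta=h\ne0$, the functions $(z,w,p)$ are also coordinates, so $q=\Phi(z,w,p)$. The equation $w''=\Phi(z,w,w')$ is the \emph{associated ODE}.

The forms
\[\xi=dz,\qquad \eta=h\,d\zeta,\qquad \theta=dw-p\,dz\]
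are a coframe on $M_\C$, and
\begin{equation}\label{structure}
d\xi=0,\qquad d\eta=\frac{h_z}{h}\,\xi\wedge\eta,\qquad d\theta=\xi\wedge\eta.
\end{equation}
The geometry of the Segre family is that of the two line fields $\theta=\eta=0$ and $\theta=\xi=0$. They are tangent to the fibers of $(\zeta,\tau)$ and of $(z,w)$, respectively.

\subsection{Cartan connections and their invariants}\label{cartan}

We use the same connection and normalization as \cite{GK24}. Let $\fg=\mathfrak{sl}(3,\C)$, let $E_{ij}$ be the matrix units, and let $B\subset PGL(3,\C)$ be the upper triangular subgroup, with Maurer--Cartan form $\omega_B$. Call a holomorphic $\fg$-valued $1$-form $\sigma$ on $M_\C$ \emph{adapted} if its strictly lower triangular part is
\[\sigma_0=\xi E_{21}+\eta E_{32}+\theta E_{31}.\]
Such a form defines a Cartan connection
\begin{equation}\label{omega}
\omega=\Ad(b^{-1})\sigma+\omega_B\qquad\text{on }M_\C\times B,
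\end{equation}
which induces the two line fields above. Its curvature along $b=1$ is $K(\sigma)=d\sigma+\sigma\wedge\sigma$.

Let $V^k$ be the finite-dimensional space of $\fg$-valued $k$-forms with constant coefficients in the coframe $(\xi,\eta,\theta)$. We regard arbitrary $\fg$-valued $k$-forms as functions with values in $V^k$. Assign weights by
\[[\xi]=[\eta]=1,\qquad[\theta]=2,\qquad[E_{ij}]=j-i,\]
and give scalar functions weight $0$. Weights add under products, and the weights in $V^2$ are at most $5$. We write $V^k_m$ for the part of weight $m$.

For $\varphi=\varphi_\xi\xi+\varphi_\eta\eta+\varphi_\theta\theta\in V^1$, put
\begin{equation}\label{partial}
\partial\varphi=\varphi_\theta\,\xi\wedge\eta+\sigma_0\wedge\varphi+\varphi\wedge\sigma_0.
\end{equation}
The linear map $\partial:V^1\to V^2$ is the Lie algebra differential, and it preserves weights. Give $V^2$ the Hermitian product obtained by summing $\tr(XY^*)$ over the three matrix coefficients, and let $N=(\partial V^1)^\perp$. Different weights are orthogonal, so
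\begin{equation}\label{split}
V^2_m=\partial V^1_m\oplus(N\cap V^2_m)\qquad\text{for every }m.
\end{equation}

The connection is \emph{regular} if $K(\sigma)$ has only positive weights, and \emph{normal} if $K(\sigma)$ takes values in $N$. The latter is the usual condition $\partial^*K=0$, since Kostant's codifferential $\partial^*$ is, up to a constant factor, the adjoint of $\partial$ \cite[Sections 3.1.12 and 3.3.1]{CS09}.

The definition of the invariants relies on the classical uniqueness theorem: \emph{two regular normal Cartan connections of type $(PGL(3,\C),B)$ which induce the same ordered pair of line fields differ by a bundle isomorphism} (\cite[Theorem 3.1.14]{CS09}; see also \cite{CS00}, which includes complex groups). Let $\omega^1,\dots,\omega^8$ be the components of such a connection in a basis of $\fg$. They form a coframe, so we can write
\begin{equation}\label{invariants}
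d\omega^i=\sum_{j<k}c^i_{jk}\,\omega^j\wedge\omega^k,\qquad df=\sum_j f_{;j}\,\omega^j.
\end{equation}
The \emph{Cartan--Chern--Moser invariants} of the Segre family are the functions $c^i_{jk}$ and all their iterated derivatives under $f\mapsto f_{;j}$. By uniqueness, the relations among them may be studied on any one regular normal connection. We use nothing else from the theory of Cartan connections.

\section{The jet transcendence degree and algebraizability}

All fields in this section lie in the field of meromorphic germs on $M_\C$ at the origin. Let $\cF$ be the subfield of germs depending only on $(z,w)$. The \emph{jet transcendence degree} of $M$ is the transcendence degree of $\Phi$ in the variable $w'$, that is, the transcendence degree of $\cF(p,q)$ over $\cF(p)$.

A function of $(z,\zeta)$ is \emph{algebraic in $\zeta$} if it is algebraic over $\cF(\zeta)$. It makes no difference that the coefficients may depend on $w$, since one can clear denominators and expand a relation in powers of $w$. Note also that
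\begin{equation}\label{trans}
u_\zeta\not\equiv0\quad\Longrightarrow\quad u\text{ is transcendental over }\cF.
\end{equation}
Indeed, if $u$ has minimal polynomial $\mu$ over $\cF$, then $\mu'(u)u_\zeta=0$ and $\mu'(u)\ne0$.

\begin{proposition}\label{dependent}
If $M$ is algebraizable, then $p$ and $q$ are algebraically dependent over $\cF$, and the jet transcendence degree is zero.
\end{proposition}

\begin{proof}
Let $\Psi$ be a local biholomorphism such that a nonzero complex polynomial $R(Z,\bar Z)$, $Z\in\C^2$, vanishes on $\Psi(M)$. Choose $R$ of least degree, and put
\[r(S,T)=R\bigl(\Psi(z,w),S,T\bigr)\in\cF[S,T],\qquad (s,t)=\bar\Psi(\zeta,\tau).\]
The polynomial $r$ is nonzero because $\Psi$ is open, and complexification gives $r(s,t)=0$ on $M_\C$. Hence the field $\cL=\cF(s,t)$ has transcendence degree at most $1$ over $\cF$. We show that it contains $p$ and $q$.

By \eqref{D} we have $Ds=Dt=0$. Applying $D$ to $r(s,t)=0$ gives
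\[r_z(s,t)+p\,r_w(s,t)=0.\]
Here $r_w(s,t)\not\equiv0$. Indeed, along $M_\C$ the differential of the function $R(\Psi,\bar\Psi)$ on $\C^4$ equals $r_w(s,t)\,d(w+\tau-2H)$. If it were zero, all first derivatives of $R$ would vanish on $\Psi(M)$, contrary to the choice of $R$. Thus $p\in\cL$.

Now $D$ maps $\cF$ into $\cF+p\cF\subset\cL$ and annihilates $s,t$. So it maps $\cL$ into itself, and $q=Dp\in\cL$. This proves the dependence. Since $p$ is transcendental over $\cF$ by \eqref{trans}, $q$ is algebraic over $\cF(p)$.
\end{proof}

\section{Algebraicity of the invariants of the Segre family}

Assume that $h$ is algebraic. Algebraic functions are closed under field operations and partial derivatives. Call a holomorphic form on $M_\C$ \emph{admissible} if its coefficients in the coframe $(\xi,\eta,\theta)$ are algebraic functions of $(z,\zeta)$. In particular $\theta$ is admissible, whether or not $p$ is algebraic. For a function $f(z,\zeta)$ we have
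\begin{equation}\label{df}
df=f_z\,\xi+h^{-1}f_\zeta\,\eta.
\end{equation}
Together with \eqref{structure}, this shows that \emph{admissible forms are closed under $d$ and $\wedge$}.

\subsection{Normalization of the connection}

\begin{proposition}\label{normal}
There is an admissible adapted form $\sigma$ for which the connection \eqref{omega} is regular and normal.
\end{proposition}

\begin{proof}
Start with the admissible adapted form
\[\sigma=\sigma_0+\alpha A,\qquad \alpha=-\frac{h_z}{3h}\,\xi,\qquad A=\diag(1,-2,1).\]
By \eqref{structure},
\[K(\sigma)=(d\eta+3\alpha\wedge\eta)E_{32}-3\alpha\wedge\xi\,E_{21}+d\alpha\,A=d\alpha\,A,\]
which has weight $2$.

For $m=2,3,4,5$ in turn, we change $\sigma$ as follows. By \eqref{split}, the weight $m$ part of $K(\sigma)$ can be written as $\partial\varphi+\nu$, where $\nu$ takes values in $N$ and $\varphi$ is the image of that part under a fixed linear map $V^2_m\to V^1_m$. The form $\varphi$ is admissible because $K(\sigma)$ is. It is upper triangular because $m\ge2$, while $\xi,\eta,\theta$ have weights at most $2$. So $\sigma-\varphi$ is again admissible and adapted. Its curvature is
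\begin{align*}
K(\sigma-\varphi)&=K(\sigma)-d\varphi-\sigma\wedge\varphi-\varphi\wedge\sigma+\varphi\wedge\varphi\\
&=K(\sigma)-\partial\varphi+(\text{terms of weight}>m).
\end{align*}
To see the second equality, compare with \eqref{partial}. By \eqref{structure} and \eqref{df}, the form $d\varphi-\varphi_\theta\,\xi\wedge\eta$ has weight $m+1$. The form $\sigma-\sigma_0$ has only positive weights, and $\varphi\wedge\varphi$ has weight $2m$.

Replacing $\sigma$ by $\sigma-\varphi$ therefore turns the weight $m$ part of the curvature into $\nu$ and leaves the lower weights unchanged. After the last step, the curvature takes values in $N$ and has only weights $\ge2$.
\end{proof}

\subsection{The invariants}

Represent $b\in B$ by a matrix with top left entry $1$, and use its other five upper triangular entries $b_1,\dots,b_5$ as coordinates.

\begin{proposition}\label{algebraic}
For the connection of Proposition~\ref{normal}, every invariant is an algebraic function of $x=(z,\zeta,b_1,\dots,b_5)$.
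\end{proposition}

\begin{proof}
Consider the forms on $M_\C\times B$ whose coefficients in the coframe $(\xi,\eta,\theta,db_1,\dots,db_5)$ are algebraic functions of $x$. As before, this class is closed under $d$. It contains $\omega^1,\dots,\omega^8$ by \eqref{omega}, since $\Ad(b^{-1})$ and $\omega_B$ are rational in $b$. By Cramer's rule, every form in the class also has algebraic coefficients in the coframe $(\omega^i)$. Hence the $c^i_{jk}$ in \eqref{invariants} are algebraic, and $f_{;j}$ is algebraic whenever $f$ is.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of (a)]
If an invariant $P$ depends functionally on invariants $P_1,\dots,P_n$, then $dP\wedge dP_1\wedge\dots\wedge dP_n\equiv0$. By Proposition~\ref{algebraic}, all these functions are algebraic in $x=(x_1,\dots,x_7)$.

Recall that algebraically independent algebraic functions $u_1,\dots,u_k$ of $x$ have generically independent differentials. Indeed, complete them to a transcendence basis $u_1,\dots,u_7$ of $\C(x,u_1,\dots,u_k)$. Differentiating the minimal equation of each $x_j$ over $\C(u_1,\dots,u_7)$ shows that $du_1,\dots,du_7$ span all the $dx_j$.

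Consequently $P,P_1,\dots,P_n$ satisfy a nonzero polynomial relation. When $P_1,\dots,P_n$ are functionally independent, this relation must involve $P$.
\end{proof}

\begin{proof}[Proof of (b)]
Since $q_\zeta=2H_{zz\zeta}\not\equiv0$, the function $q$ is transcendental over $\cF$ by \eqref{trans}. By hypothesis $q$ is algebraic over $\cF(\zeta)$ and $p$ is not, so $p$ is transcendental over $\cF(q)$. Thus $p$ and $q$ are algebraically independent over $\cF$. The jet transcendence degree is therefore $1$, and $M$ is not algebraizable by Proposition~\ref{dependent}.
\end{proof}

For the hypersurface \eqref{example} we have
\begin{gather*}
H_z=\zeta+\frac{\zeta}{1+z^2}+\arctan\zeta,\qquad
H_{zz}=-\frac{2z\zeta}{(1+z^2)^2},\\
H_{z\zeta}=1+\frac1{1+z^2}+\frac1{1+\zeta^2}.
\end{gather*}
Since $\arctan$ is transcendental, all the hypotheses hold near the origin, and we recover the counterexample of \cite{GK24}.

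\end{document}
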